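\documentclass{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{Th}{Theorem}
\newtheorem{Def}{Definition}
\newtheorem{Lem}{Lemma}
\newtheorem{Prop}{Proposition}

\newcommand{\bb}{\mathbb}
\newcommand{\ms}{\mathscr}
\newcommand{\mr}{\mathrm}

\begin{document}

\title{A Short Solution of the MICZ-Kepler Problems\\ in All Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The MICZ-Kepler problems describe a particle in a Coulomb field together with a
monopole. Meng constructed them in every dimension $D\ge 3$ and determined their
spectra and hidden symmetry groups. We give a short proof of his theorems. The
factorization of the radial equation shows that, at each energy, the Runge-Lenz
vector acts as a first order operator on the sphere $\mr S^{D-1}$, and all three
symmetry groups can be read off from that operator.
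\end{abstract}

\section{Introduction}

The quantum Kepler problem has more symmetry than the rotations of space, because
the Runge-Lenz vector is conserved. McIntosh and Cisneros \cite{MC70} and
Zwanziger \cite{Z68} found that this symmetry survives when a Dirac monopole and a
suitable inverse square potential are added. Iwai \cite{Iwai90} found an analogue
in dimension five, and Meng \cite{Meng07} found one in each dimension $D\ge 3$.
Meng's theorems give the negative spectrum and the symmetry groups, which are
$\mr{Spin}(D+1)$, $\mr{Spin}(D,1)$ and $\mr{Spin}(D)\ltimes\bb R^D$ at negative,
positive and zero energy respectively.

The proof in Ref.~\cite{Meng07} starts from a list of identities for the curvature
of the monopole, one of which needs an induction with root vectors. The
commutation relations of the Runge-Lenz vector then follow by a long calculation,
which is not printed there. Calculations of this kind are written out, for the
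larger algebra $\mr{so}(2,D+1)$ and from the same identities, by Meng and Zhang
\cite{MZ}; see Ref.~\cite{MengII} for even $D$. There is a quicker argument for the
bound states \cite{MengGen}, by factorization and branching. It does not produce
the symmetry generators, and it does not treat the energies $E\ge0$.

The proof given here treats all energies and both parities of $D$ together. It
uses no gauge potential and no curvature identity, and the commutation relations
never have to be checked. We show that the Runge-Lenz vector $\hat L_\alpha$ acts
on the solutions of energy $E=-\kappa^2/2$ as the operator
\[
\omega_\alpha-\kappa B_\alpha
\]
on the unit sphere, where $\omega_\alpha=x_\alpha/r$ and $B_\alpha$ generates a
conformal transformation. For $\kappa\neq0$ this is a multiple of a Lorentz boost
in a principal series representation. For $\kappa=0$ it generates a translation.

The ingredients have a long history. The radial factorization is due to
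Schr\"odinger and to Infeld and Hull \cite{IH}. Without a monopole, it is well
known that the Runge-Lenz vector acts by the resulting ladder operators (see, e.g.,
Ref.~\cite{LHZ}), and that the scattering states carry a principal series
representation \cite{BI,Z67}. Also without a monopole, Subag \cite{Subag} and
Higson and Subag \cite{HS} organize the solutions of all energies into one family
of modules, taking Pauli's commutation relations as input. Their work and
Ref.~\cite{MengGen} are the closest to ours. Writing a boost as the commutator of a
Laplacian with a coordinate function is the spectrum generating method of Branson,
\'Olafsson and {\O}rsted \cite{BOO}, and our decomposition into partial waves is
that of Ref.~\cite{Meng07}. What we add is the observation that these ideas combine
into an explicit intertwining map, Proposition~\ref{key}, which replaces the
commutator calculations for every magnetic charge.

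\vskip 10pt Section 2 states the results. Section 3 describes the monopole bundle
over the sphere and the action of the Lorentz group on its sections. Section 4
constructs the intertwining map, and section 5 deduces the theorem from it. We
quote only textbook results, and state them where they are used.

\section{The main results}

Let $D\ge3$, $n=\lfloor D/2\rfloor$ and $\rho=(D-1)/2$. The magnetic charge $\mu$
is any element of $\frac12\bb Z$ if $D$ is odd, and is $0$ or $1/2$ if $D$ is even.
Greek indices run from $1$ to $D$ and are summed when repeated in a product. The
index $a$ runs from $1$ to $D-1$. We write $T_{jk}$ for the infinitesimal rotation
with $T_{jk}e_j=e_k$ and $T_{jk}e_k=-e_j$. Weights of spin groups are the
eigenvalues of $iT_{12},iT_{34},\dots$.

Let $K=\mr{Spin}(D)$ and let $M=\mr{Spin}(D-1)$ be the stabilizer of $e_D$, so that
$K/M=\mr S^{D-1}$. Let $(\sigma,V)$ be the irreducible unitary representation of $M$
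with highest weight $(|\mu|,\dots,|\mu|,\mu)$. The monopole bundle
${\cal S}^{2\mu}$ of Ref.~\cite{Meng07} is a Young power of a spinor bundle of the
cylinder $\bb R^D_*=\bb R^D\setminus\{0\}\cong\bb R\times\mr S^{D-1}$. In other
words, it is the pull-back of $K\times_MV$, with its canonical connection, under
the radial projection.

\begin{Def}
The $D$-dimensional MICZ-Kepler problem of charge $\mu$ has the sections of
${\cal S}^{2\mu}$ as its wave functions and
\begin{equation}
\hat h=-\frac12\nabla_\alpha\nabla_\alpha+\frac{\delta}{2r^2}-\frac1r,
\qquad \delta=|\mu|(|\mu|+\rho-1),
\end{equation}
as its hamiltonian.
\end{Def}

Thus $\delta=(n-1)|\mu|+\mu^2$ for $D=2n+1$ and $\delta=(n-1)\mu$ for $D=2n$, as in
Ref.~\cite{Meng07}. The manifest action of $K$ on sections commutes with $\hat h$.
Its generators are the angular momenta $\hat L_{\alpha\beta}=iT_{\alpha\beta}$, and
the Runge-Lenz vector is
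\begin{equation}\label{RL}
\hat L_\beta=-\frac i2\{\nabla_\alpha,\hat L_{\alpha\beta}\}+\frac{x_\beta}{r}.
\end{equation}

A \emph{state} of energy $E$ is a solution of $\hat h\psi=E\psi$ which is bounded
near the origin. For $E<0$ it is also required to be square
integrable.\footnote{Boundedness is the usual boundary condition, that of the
Friedrichs extension. For square integrable solutions it is automatic unless $D=3$
and $\mu=0$.} For $E\ge0$ the states form, as usual, a Hilbert space $\ms H(E)$
obtained by completing the span of the partial waves; it is described in
section~\ref{cont}.

\begin{Th}\label{main}
For each $D$ and $\mu$ as above, the following hold.

1) The negative spectrum of $\hat h$ consists of the eigenvalues
\[
E_I=-\frac{1/2}{(I+|\mu|+\rho)^2},\qquad I=0,1,2,\dots.
\]

2) The group $\mr{Spin}(D+1)$ acts unitarily on the Hilbert space $\ms H$ of
negative-energy states, and $\ms H=\hat\bigoplus_{I\ge0}\ms H_I$, where $\ms H_I$ is
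irreducible with highest weight $(I+|\mu|,|\mu|,\dots,|\mu|,\mu)$.

3) The group $\mr{Spin}(D,1)$ acts unitarily on $\ms H(E)$ for each $E>0$, and
$\mr{Spin}(D)\ltimes\bb R^D$ acts unitarily on $\ms H(0)$.

4) The space $\ms H_I$ is the eigenspace of $E_I$. Each action in 2) and 3) extends
the manifest action of $\mr{Spin}(D)$, and its remaining generators are
$|2E|^{-1/2}\hat L_\alpha$ if $E\ne0$ and $\hat L_\alpha$ if $E=0$.
\end{Th}

For $D=2n+1$ we have $\rho=n$, and this contains Theorem 1 of Ref.~\cite{Meng07}.
For $D=2n$ we have $\rho=n-\frac12$, and it contains Theorem 2 there.

\section{The monopole bundle over the sphere}

Sections over $\mr S^{D-1}$ are functions $f:K\to V$ with
$f(km)=\sigma(m)^{-1}f(k)$, and covariant derivatives are right derivatives along
the $T_{aD}$. Let $\Delta_{\mr S}$ be the connection Laplacian, let $\omega_\alpha$
be the coordinate functions on the sphere, and let $\xi_\alpha$ be their gradients.
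Put
\begin{equation}\label{B}
\Lambda=-\Delta_{\mr S}+\delta+\rho(\rho-1),\qquad
B_\alpha=\tfrac12[\Lambda,\omega_\alpha]=-\nabla_{\xi_\alpha}+\rho\,\omega_\alpha .
\end{equation}
The last equality holds because $\omega_\alpha$ is an eigenfunction of the scalar
Laplacian with eigenvalue $-2\rho$.

Let $W_I$ be the irreducible $\mr{Spin}(D+1)$-module with highest weight
$(I+|\mu|,|\mu|,\dots,|\mu|,\mu)$. Let $\ms R_l$ be the irreducible $K$-module with
highest weight $(l+|\mu|,|\mu|,\dots,|\mu|)$, except that for even $D$ and
$\mu=\frac12$ it is the sum of the two with highest weights
$(l+\frac12,\frac12,\dots,\pm\frac12)$.

\begin{Lem}\label{harm}
1) As $K$-modules,
$L^2({\cal S}^{2\mu}|_{\mr S^{D-1}})=\hat\bigoplus_{l\ge0}\ms R_l$ and
$W_I\cong\bigoplus_{l=0}^I\ms R_l$.

2) $\Lambda$ differs from $\frac12\hat L_{\alpha\beta}\hat L_{\alpha\beta}$ by a
constant, and equals $s_l(s_l-1)$ on $\ms R_l$, where
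\[
s_l=l+|\mu|+\rho\ \ge 1.
\]

3) $\omega_\alpha\ms R_l\subset\ms R_{l-1}\oplus\ms R_l\oplus\ms R_{l+1}$, where
$\ms R_{-1}=0$.
\end{Lem}

Next we bring in the Lorentz group. Realize $G=\mr{Spin}(D,1)$ as the connected
subgroup of $\mr{Spin}(D+1,\bb C)$ generated by $K$ and the boosts
$X_\alpha=-iT_{\alpha,D+1}$. The elements $X_a+T_{aD}$ satisfy
$[X_D,X_a+T_{aD}]=X_a+T_{aD}$. They span the Lie algebra of the group $N$ in the
Iwasawa decomposition $G=K\exp(\bb RX_D)N$. For $z\in\bb C$, the principal series
$\pi_z$ is the action of $G$ by left translation on the functions $f:G\to V$ with
\begin{equation}\label{ps}
f(g\,m\,e^{tX_D}\,y)=e^{-zt}\sigma(m)^{-1}f(g)\qquad(m\in M,\ t\in\bb R,\ y\in N).
\end{equation}
Restriction to $K$ identifies these functions with the sections over the sphere, and
$\pi_z|_K$ with the manifest action. If $\mr{Re}\,z=\frac12\dim N=\rho$, then
$\pi_z$ is unitary for the $L^2$ norm \cite[Ch.~VII]{Knapp}.

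\begin{Lem}\label{lor}
1) $\pi_z(X_\alpha)=B_\alpha+(z-\rho)\,\omega_\alpha$.

2) If $z=-I-|\mu|$, then $\bigoplus_{l=0}^I\ms R_l$ is $\pi_z$-invariant and is
isomorphic to $W_I$ as a module for $\mr{so}(D+1,\bb C)$.
\end{Lem}

\subsection{Proof of Lemma \ref{harm}}

We use two classical facts about the irreducible $\mr{Spin}(q)$-module with highest
weight $\lambda$ \cite{GW}. Its Casimir value is
$\sum_j\lambda_j(\lambda_j+q-2j)$. Its restriction to $\mr{Spin}(q-1)$ is
multiplicity free, and consists of the highest weights $\nu$ with
$\nu_j-\lambda_1\in\bb Z$ and
$\lambda_1\ge\nu_1\ge\lambda_2\ge\nu_2\ge\cdots$, where the last term of the chain
is taken in absolute value.

{\bf Proof of part 1)}. By Frobenius reciprocity, a $K$-type occurs in $L^2$ as
often as it contains $\sigma$. Both statements are now instances of the branching
rule.

{\bf Proof of part 2)}. Since $\Delta_{\mr S}$ is the sum of the squares of the
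right derivatives along the $T_{aD}$, the operator $-\Delta_{\mr S}$ is the Casimir
operator of $K$ minus the Casimir value of $\sigma$. On $\ms R_0$ this difference is
$n|\mu|$ if $D=2n+1$ and $(n-1)\mu+\mu^2$ if $D=2n$. Both are equal to $\rho|\mu|$,
because $\mu^2=\mu/2$ in the even case. Passing to $\ms R_l$ adds
$l(l+2|\mu|+2\rho-1)$. Hence on $\ms R_l$
\[
\Lambda=l(l+2|\mu|+2\rho-1)+\rho|\mu|+\delta+\rho(\rho-1)=s_l(s_l-1).
\]

{\bf Proof of part 3)}. The map $e_\alpha\otimes Y\mapsto\omega_\alpha Y$ on
$\bb C^D\otimes\ms R_l$ is $K$-equivariant, and every weight of its domain has first
entry at most $l+|\mu|+1$. So $\omega_\alpha\ms R_l\perp\ms R_{l'}$ for $l'>l+1$.
Since $\omega_\alpha$ is hermitian, the same is true for $l'<l-1$. \qed

\subsection{Proof of Lemma \ref{lor}}

{\bf Proof of part 1)}. By Eq.~(\ref{B}) we must show that
$\pi_z(X_\alpha)=-\nabla_{\xi_\alpha}+z\omega_\alpha$. Both sides transform as
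vectors under $K$, so it is enough to compare them at $1\in K$. This point lies over
$e_D$, where $\omega_D=1$, $\omega_a=0$, $\xi_D=0$ and $\xi_a=e_a$.
Eq.~(\ref{ps}) gives $(\pi_z(X_D)f)(1)=zf(1)$. It also shows that $X_a+T_{aD}$
annihilates $f$ at $1$, so
\[
(\pi_z(X_a)f)(1)=\frac{d}{dt}\Big|_{t=0}f(e^{tT_{aD}})=-(\nabla_{e_a}f)(1),
\]
because $T_{aD}e_D=-e_a$.

{\bf Proof of part 2)}. The module $W_I$ extends to $\mr{Spin}(D+1,\bb C)$, so $G$
acts irreducibly on it. By an even permutation of the coordinates, we may list the
Cartan generators as $iT_{D,D+1}=-X_D$, $iT_{12}$, $iT_{34},\dots$. Then the
smallest eigenvalue of $X_D$ on $W_I$ is $z=-I-|\mu|$, and the highest weight vector
generates under $M$ a copy of $V$ inside that eigenspace.

Let $p:W_I\to V$ be the orthogonal projection for a $\mr{Spin}(D+1)$-invariant inner
product. It commutes with $M$ and satisfies $pX_D=zp$. Also $p\,(X_a+T_{aD})=0$,
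because $X_a+T_{aD}$ raises the eigenvalues of $X_D$. Therefore
$f_w(g)=p(g^{-1}w)$ satisfies Eq.~(\ref{ps}). The map $w\mapsto f_w$ is a nonzero
$G$-map, hence an embedding of $W_I$ in $\pi_z$. By part 1) of Lemma~\ref{harm}, its
image is $\bigoplus_{l=0}^I\ms R_l$. \qed

\section{The hidden dynamical symmetry}

In the operator formulas of this section we write wave functions as $r^{-\rho}u$ and
let operators act on $u$. Then
\begin{equation}\label{polar}
\hat h=-\frac12\partial_r^2+\frac{\Lambda}{2r^2}-\frac1r .
\end{equation}
On sections with angular part in $\ms R_l$ this is $h_{s_l}$, where
\[
h_s=-\frac12\partial_r^2+\frac{s(s-1)}{2r^2}-\frac1r .
\]

\subsection{The Runge-Lenz vector in polar coordinates}

From $[\hat L_{\alpha\beta},x_\gamma]
=-i(x_\alpha\delta_{\beta\gamma}-x_\beta\delta_{\alpha\gamma})$ and part 2) of
Lemma~\ref{harm} we get
\[
2rB_\beta=[\Lambda,x_\beta]=-i\{x_\alpha,\hat L_{\alpha\beta}\}.
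\]
Moreover $\nabla_\alpha=-[\hat h,x_\alpha]$, and $\hat h$ commutes with
$\hat L_{\alpha\beta}$. So the definition (\ref{RL}) says that
$\hat L_\beta=\omega_\beta-[\hat h,rB_\beta]$, and Eq.~(\ref{polar}) turns this into
\begin{equation}\label{RLpolar}
\hat L_\beta=\omega_\beta+B_\beta\,\partial_r-\frac1{2r}[\Lambda,B_\beta].
\end{equation}

Consider the blocks of these operators from $\ms R_l$ to $\ms R_{l'}$. On such a
block $\frac12[\Lambda,\,\cdot\,]$ is multiplication by a number $d$, so the blocks
of $B_\beta$ and $\frac12[\Lambda,B_\beta]$ are $d$ and $d^2$ times the block
$\omega_\beta^{l'l}$ of $\omega_\beta$. Therefore
\begin{equation}\label{block}
\hat L_\beta^{\,l'l}=a_d\otimes\omega_\beta^{l'l},\qquad
a_d=1+d\,\partial_r-\frac{d^2}{r}.
\end{equation}
By Lemma~\ref{harm}, only three blocks can be nonzero:
\[
d=s_l\ \text{ for } l'=l+1,\qquad d=0\ \text{ for } l'=l,\qquad
d=-s_{l-1}\ \text{ for } l'=l-1.
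\]
The $a_{\pm s}$ are the ladder operators of Infeld and Hull. Indeed,
$a_{\pm s}=s(\pm\partial_r+w)$ with $w=1/s-s/r$, and
$(\mp\partial_r+w)(\pm\partial_r+w)=-\partial_r^2+w^2\mp w'$. Thus
\begin{equation}\label{fact}
a_{-s}a_s=1+2s^2h_s,\qquad a_sa_{-s}=1+2s^2h_{s+1}.
\end{equation}
By associativity, $h_sa_{-s}=a_{-s}h_{s+1}$ and $h_{s+1}a_s=a_sh_s$.

\subsection{The intertwining map}

Let $E=-\kappa^2/2$ with $\mr{Re}\,\kappa\ge0$, and let $s\ge1$. The equation
$h_su=Eu$ has exponents $s$ and $1-s$ at $r=0$. The solutions for which
$r^{-\rho}u$ stays bounded there are, for $s=s_l$, the multiples of
\begin{equation}\label{series}
u_s=r^s\sum_{j\ge0}b_jr^j,\qquad j(j+2s-1)\,b_j=\kappa^2b_{j-2}-2b_{j-1},
\end{equation}
where $b_0=1$ and $b_{-1}=0$. The function $a_{-s}u_{s+1}$ solves $h_su=Eu$ and has
leading term $-s(2s+1)r^s$. Hence $a_{-s}u_{s+1}=-s(2s+1)u_s$. Define
\begin{equation}\label{norm}
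v_l=c_l\,u_{s_l},\qquad c_0=1,\qquad
c_{l+1}=-\frac{1+\kappa s_l}{s_l(2s_l+1)}\,c_l .
\end{equation}
No $c_l$ vanishes, since $\mr{Re}\,\kappa\ge0$. Finally, define a $K$-equivariant
linear map on $\bigoplus_l\ms R_l$ by
\[
\Phi_\kappa(Y)=r^{-\rho}v_l(r)\,Y\qquad(Y\in\ms R_l).
\]
It is injective. If a solution of $\hat h\psi=E\psi$ is bounded near the origin, so
is each of its $\ms R_l$-components, and that component therefore lies in
$\Phi_\kappa(\ms R_l)$.

\begin{Prop}\label{key}
$\hat L_\alpha\,\Phi_\kappa=\Phi_\kappa\,(\omega_\alpha-\kappa B_\alpha)$. In
particular, if $\kappa\ne0$, then
\begin{equation}\label{boost}
\hat L_\alpha\,\Phi_\kappa=-\kappa\,\Phi_\kappa\,\pi_z(X_\alpha),\qquad
z=\rho-1/\kappa .
\end{equation}
\end{Prop}

\begin{proof}
Let $s=s_l$. The constants $c_l$ were chosen so that
$a_{-s}v_{l+1}=(1+\kappa s)v_l$. Apply $a_s$ to this. By Eq.~(\ref{fact}) the left
side becomes $(1-\kappa^2s^2)v_{l+1}$, so
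\begin{equation}\label{up}
a_sv_l=(1-\kappa s)\,v_{l+1}.
\end{equation}
Also $a_0=1$. Thus $a_dv_l=(1-\kappa d)v_{l'}$ for each of the three blocks in
Eq.~(\ref{block}). But $(1-\kappa d)\,\omega_\alpha^{l'l}$ is the corresponding block
of $\omega_\alpha-\kappa B_\alpha$. This proves the first formula, and the second
follows from part 1) of Lemma~\ref{lor}.
\end{proof}

Although we shall not need them, the commutation relations of Ref.~\cite{Meng07}
follow. Eqs.~(\ref{block}) and (\ref{fact}) give $[\hat h,\hat L_\alpha]=0$. By
Eq.~(\ref{boost}) and $[X_\alpha,X_\beta]=-T_{\alpha\beta}$, the operator
$[\hat L_\alpha,\hat L_\beta]+2i\hat h\hat L_{\alpha\beta}$ annihilates the image of
$\Phi_\kappa$ for all $\kappa>0$. The matrix entries of its blocks are thus ordinary
differential operators with analytic coefficients and infinite dimensional kernels,
so it is zero.

\section{The spectrum analysis}

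We now prove Theorem~\ref{main}.

\subsection{The negative energies}

Let $\kappa>0$. In terms of Kummer's function,
\[
u_s=r^se^{-\kappa r}\,{}_1F_1(s-1/\kappa;\,2s;\,2\kappa r).
\]
The function ${}_1F_1(b;c;x)$ is a polynomial if $b\in\{0,-1,-2,\dots\}$, and is
otherwise asymptotic to $\Gamma(c)\Gamma(b)^{-1}e^xx^{b-c}$ as $x\to+\infty$
\cite[\S13.7]{DLMF}. So $v_l$ is square integrable if and only if $1/\kappa=s_I$ for
some integer $I\ge l$. The negative eigenvalues are therefore the numbers
$E_I=-1/(2s_I^2)$,\footnote{There is no other negative spectrum. As quadratic forms,
$h_s\ge h_1$, and the radial hydrogen operator $h_1$ has essential spectrum
$[0,\infty)$. Also $h_s\ge-1/(2s^2)$ by Eq.~(\ref{fact}), so only finitely many $l$
contribute below a given negative energy.} with eigenspaces
\[
\ms H_I=\Phi_\kappa\Big(\bigoplus_{l=0}^I\ms R_l\Big),\qquad \kappa=1/s_I .
\]

For this $\kappa$ we have $z=\rho-s_I=-I-|\mu|$. By part 2) of Lemma~\ref{lor},
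$\Phi_\kappa$ identifies $\ms H_I$ with the $\mr{Spin}(D+1)$-module $W_I$. The
subgroup $K$ acts in the manifest way, and by Eq.~(\ref{boost}) the generator
$iT_{\alpha,D+1}=-X_\alpha$ acts as $\hat L_\alpha/\kappa$.

The operators $a_d$ and $a_{-d}$ are formal adjoints, and the $v_l$ with $l\le I$
vanish at $0$ and decay exponentially. So Eq.~(\ref{block}) shows that
$\hat L_\alpha$ is hermitian on $\ms H_I$. The action on each $\ms H_I$ is therefore
unitary, and it extends to the orthogonal sum $\ms H=\hat\bigoplus_I\ms H_I$. This
proves parts 1) and 2), and part 4) for $E<0$.

\subsection{The non-negative energies}\label{cont}

Let $E\ge0$ and $\kappa=i\sqrt{2E}$. We first extend $\Phi_\kappa$ to all $L^2$
sections over the sphere. Since $j(j+2s-1)\ge j(j+1)$, the series $\sum_jb_jr^j$ in
Eq.~(\ref{series}) has an entire majorant independent of $s$. By Eq.~(\ref{norm}),
$c_{l+1}/c_l=O(1/l)$. So on any bounded range of $r$ we have
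$|r^{-\rho}v_l(r)|\le C^{l+1}/l!$ for some $C$. On the other hand, for
$Y_l\in\ms R_l$ the Sobolev inequality bounds $\sup|Y_l|$ by $\|Y_l\|$ times a
polynomial in $l$. Hence, for $Y=\sum_lY_l\in L^2$, the series
\[
\Phi_\kappa(Y)=\sum_lr^{-\rho}v_l(r)\,Y_l
\]
converges uniformly on bounded sets. Its sum is bounded near the origin and solves
the Schr\"odinger equation, so it is smooth by ellipticity.

The extended map is injective, and $\ms H(E)$ is its image with the norm
$\|Y\|_{L^2}$. It contains all partial waves of energy $E$, and their span is
dense.\footnote{For $E>0$ this is the usual space of scattering states. The Coulomb
asymptotics $v_l=p_le^{\kappa r}r^{-1/\kappa}+q_le^{-\kappa r}r^{1/\kappa}+o(1)$ may
be differentiated, and Eq.~(\ref{up}) gives $q_{l+1}=q_l$. So $Y$ is, up to a
constant, the incoming amplitude of $\Phi_\kappa(Y)$.}

If $E>0$, then $z=\rho-1/\kappa$ has real part $\rho$. So
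$\Phi_\kappa\pi_z\Phi_\kappa^{-1}$ is a unitary action of $\mr{Spin}(D,1)$ on
$\ms H(E)$ which extends that of $K$. By Eq.~(\ref{boost}), the generator
$-iX_\alpha$ acts on the partial waves as $\hat L_\alpha/\sqrt{2E}$.

If $E=0$, let $b\in\bb R^D$ act on $L^2$ as multiplication by
$e^{-ib_\alpha\omega_\alpha}$. Together with $K$, this is a unitary action of
$\mr{Spin}(D)\ltimes\bb R^D$, which $\Phi_0$ carries to $\ms H(0)$. By
Proposition~\ref{key} we have $\hat L_\alpha\Phi_0=\Phi_0\,\omega_\alpha$, so the
translations are generated by the $\hat L_\alpha$. This proves part 3) and the rest
of part 4). \qed

\end{document}
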